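\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.6,0,0.1}
\newcommand{\newword}[1]{\textcolor{darkred}{\textbf{\emph{#1}}}}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\Sym}{Sym}
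\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{James reduced products inside the free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pechenik and Satriano proved that the stages of the James reduced product of a complex quasi-projective, projective, or affine variety are varieties of the same kind. We give a one-page proof. To each point we attach a linear polynomial in noncommuting variables, with the basepoint going to $1$, and to each word we attach the product of these polynomials. The leading term of the product recovers the word, so the James reduced product is the image of an explicit morphism to projective space.

A variant of the same map yields exactly the variety that Pechenik and Satriano construct. We also give a short, independent proof of their identification of the equivariant cellular basis of $J\C\bP^\infty$ with the double monomial quasisymmetric functions.
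\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a space with basepoint $e$. For finite sequences $p$ and $p'$ of points of $X$, write $p\sim p'$ if they agree once every occurrence of $e$ has been deleted. The \newword{James reduced product} is the quotient space
\[
JX=\Bigl(\coprod_{n\geq0}X^n\Bigr)/{\sim},
\]
and $J_nX\subset JX$ denotes the image of $X^n$. I.~James \cite{James} introduced $JX$ as a model for $\Omega\Sigma X$. Our aim is a short proof of the following theorem of O.~Pechenik and M.~Satriano \cite[Theorem~1.1]{PS}, which we state together with two refinements from their Section~2.

\begin{theorem}\label{thm:main}
Let $X$ be a complex quasi-projective variety with a basepoint. Then each $J_nX$ has the structure of a quasi-projective variety, for which $X^n\to J_nX$ is a morphism and whose analytic topology is the topology above. If $X$ is projective, affine, or quasi-affine, then so is $J_nX$. The inclusions $J_nX\subset J_{n+1}X$ are closed embeddings, so $JX$ is an ind-variety.
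\end{theorem}

Some special feature of $\sim$ has to be used here, since the quotient of a projective variety by a finite equivalence relation need not be projective \cite{Kollar}. The proof in \cite{PS}, the only earlier one we know, builds a scheme over the symmetric product $\Sym^nX$. It defines generalized rings of quasisymmetric functions, shows that they localize, glues their spectra, proves functoriality and compatibility with open immersions, and finally computes the points of the result.

We instead write down a map. It sends a word $(p_1,\dots,p_n)$ to a product $\ell(p_1)\cdots\ell(p_n)$ of linear polynomials in a free algebra, taken up to scalar. Because $\ell(e)=1$, the product ignores basepoints. Because the variables do not commute, its leading term remembers all the other letters, in order. Theorem~\ref{thm:main} then follows from the fact that the image of a projective variety is closed. No symmetric products, sheaves, or gluing are involved.

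This map has several ancestors. Its commutative counterpart is the classical realization of symmetric products by products of linear forms \cite[Chapter~4]{GKZ}, and representing letters by elements $1+t$ of a free algebra goes back to W.~Magnus \cite{Magnus}. On an affine chart, our product is a truncation of the \emph{iterated-sums signature} of J.~Diehl, K.~Ebrahimi-Fard, and N.~Tapia \cite{DET20}. The full signature, which uses infinitely many letters, is known to determine a time series up to time warping and translation \cite{DET22,GHT}, and closures of images of its homogeneous components are studied in \cite{BP}. Iterated sums are also the functions used to separate points in \cite{PS}. What we add is that quadratic monomials suffice for all $n$ at once, and that after homogenizing the product is a morphism on the whole of a projective variety.

The application in \cite{PS} concerns $J\C\bP^\infty$, whose ordinary cohomology is the ring of quasisymmetric functions by work of A.~Baker and B.~Richter \cite{BR}. Let $T=(\C^*)^\infty$ scale the coordinates of $\C\bP^\infty$, and put $\Lambda=H_T^*(pt)=\Z[y_1,y_2,\dots]$. Let $\QSym(\Lambda)$ be the ring of quasisymmetric functions over $\Lambda$ in the variables $\xi_i=x_i-y_1$, with all variables in degree $2$. For a composition $\alpha=(\alpha_1,\dots,\alpha_k)$, the \newword{double monomial quasisymmetric function} is
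\[
M_\alpha(\bx,\by)=\sum_{i_1<\dots<i_k}b_{\alpha_1}(x_{i_1})\cdots b_{\alpha_k}(x_{i_k}),
\qquad\text{where } b_r(x)=(x-y_1)\cdots(x-y_r).
\]
We also reprove the second main result of that paper \cite[Theorem~1.2]{PS}.

\begin{theorem}\label{thm:cohomology}
There is an isomorphism of graded $\Lambda$-algebras $H_T^*(J\C\bP^\infty;\Z)\simeq\QSym(\Lambda)$ that takes the cellular class indexed by $\alpha$ to $M_\alpha(\bx,\by)$.
\end{theorem}

The original argument relies on Theorem~\ref{thm:main}, equivariant Borel--Moore homology, and localization at the fixed points. Ours needs only the Leray--Hirsch theorem and integration over products of projective spaces. It is an equivariant version of the coefficient comparison in \cite[\S2]{PS22}.

\medskip
\noindent{\bf Plan of the paper.} The whole proof of Theorem~\ref{thm:main} is in Subsections~\ref{subsec:words} and~\ref{subsec:proof}. The rest of Section~\ref{sec:variety} compares the result with the construction of \cite{PS}. Section~\ref{sec:cohomology}, which is independent of Section~\ref{sec:variety}, proves Theorem~\ref{thm:cohomology}.

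\section{The James reduced product as a variety}\label{sec:variety}

We identify a complex variety with its set of closed points, and write $\bP(V)$ for the space of lines in $V$. Varieties may be reducible; if $X$ is irreducible, then so is $J_nX$, being an image of $X^n$. An \newword{ind-variety} is the union of a chain of varieties, each a closed subvariety of the next.

\subsection{Words as products of linear polynomials}\label{subsec:words}

Let $u_0,\dots,u_m$ be coordinates on $\bP^m$, and let $e=[1:0:\dots:0]$. Fix $d\geq2$; for Theorem~\ref{thm:main} one may take $d=2$ throughout. Put $z_0=u_0^d$, and let $z_1,\dots,z_N$ be the other monomials of degree $d$ in the $u_i$.

Let $F=\C\langle t_1,\dots,t_N\rangle$ be the free associative algebra, and let $F_n$ be its finite-dimensional subspace of elements of degree at most $n$. To a point $p\in\bP^m$ we attach
\[
\ell(p)=z_0(p)+z_1(p)t_1+\dots+z_N(p)t_N\in F_1,
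\]
which is nonzero and well defined up to scalar. As $F$ has no zero divisors, the formula
\[
\Phi(p_1,\dots,p_n)=[\ell(p_1)\cdots\ell(p_n)]
\]
defines, for every $n$, a morphism $\Phi\colon(\bP^m)^n\to\bP(F_n)\subset\bP(F)$.

\begin{lemma}\label{l:fibers}
Let $p$ and $p'$ be finite sequences of points of $\bP^m$. Then $\Phi(p)=\Phi(p')$ if and only if $p\sim p'$. The degree of $\Phi(p)$ is the number of entries of $p$ other than $e$.
\end{lemma}

\begin{proof}
Since $\ell(e)$ is a scalar, deleting $e$ does not change $\Phi$. It remains to show that a sequence $(p_1,\dots,p_s)$ with no entry equal to $e$ has an image of degree $s$, and can be recovered from that image.

Let $v_k=\sum_{j\geq1}z_j(p_k)t_j$ be the linear part of $\ell(p_k)$. As $p_k\neq e$, we have $u_i(p_k)\neq0$ for some $i\geq1$. The monomials $u_i^{d-1}u_0,\dots,u_i^{d-1}u_m$ are all among $z_1,\dots,z_N$, and their values are homogeneous coordinates for $p_k$. So $v_k\neq0$, and the line $[v_k]$ determines $p_k$.

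The top-degree part of $\ell(p_1)\cdots\ell(p_s)$ is therefore the nonzero pure tensor $v_1\otimes\dots\otimes v_s$. It has degree $s$, and it determines each of its factors up to scalar. Hence it determines $p_1,\dots,p_s$.
\end{proof}

\subsection{The variety structure}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $X$ as a locally closed subvariety of $\bP^m$, with basepoint $e$. If $X$ is affine (resp.\ quasi-affine), choose the embedding so that $X$ is closed (resp.\ locally closed) in the chart $\{u_0\neq0\}$. Let $\bar X$ be the closure of $X$, and set
\[
Y_n=\Phi(X^n)\quad\subset\quad\bar Y_n=\Phi(\bar X^n)\quad\subset\quad\bP(F_n).
\]
By Lemma~\ref{l:fibers}, $\Phi$ induces a bijection $J_nX\to Y_n$.

\emph{Projective and quasi-projective.} Since $\bar X^n$ is projective, $\Phi\colon\bar X^n\to\bP(F_n)$ is a closed map in both the Zariski and the analytic topologies. In particular, $\bar Y_n$ is a projective variety. If $X$ is projective, then $Y_n=\bar Y_n$. In general, the closed set $D=\bar X^n\setminus X^n$ is a union of $\sim$-classes, because $e\in X$. By Lemma~\ref{l:fibers}, $Y_n=\bar Y_n\setminus\Phi(D)$. Thus $Y_n$ is open in $\bar Y_n$, and so is quasi-projective.

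\emph{Affine and quasi-affine.} Let $E\subset\bP(F_n)$ be the affine space on which the constant term is nonzero. The constant term of $\ell(p_1)\cdots\ell(p_n)$ is $\prod_k u_0(p_k)^d$. If $X$ is affine, then $X=\bar X\cap\{u_0\neq0\}$, so $Y_n=\bar Y_n\cap E$ is affine. If $X$ is quasi-affine, then $Y_n$ is open in $\bar Y_n\cap E$, so it is quasi-affine.

\emph{The ind-variety.} By the degree statement of Lemma~\ref{l:fibers}, $Y_n=Y_{n+1}\cap\bP(F_n)$. So $Y_n$ is a closed subvariety of $Y_{n+1}$, and $\Phi$ identifies $JX$ with the ind-variety $\bigcup_nY_n$.

\emph{The topology.} In either topology, $X^n\to Y_n$ is the restriction of the closed map $\bar X^n\to\bar Y_n$ to the full preimage of $Y_n$. It is therefore a closed continuous surjection, hence a quotient map. It follows that $JX$ is the topological colimit of the spaces $Y_n$, taken with their analytic topologies. Each $Y_n$ is closed in the next, so it is a subspace of this colimit, namely $J_nX$.
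\end{proof}

\begin{example}
Take $X=\bA^1$ with $e=0$, and $d=n=2$. Then $\ell(x)=1+xt_1+x^2t_2$, and
\[
\ell(x)\ell(y)=1+(x+y)\,t_1+(x^2+y^2)\,t_2+xy\,t_1^2+xy^2\,t_1t_2+x^2y\,t_2t_1+x^2y^2\,t_2^2.
\]
Every coefficient is a polynomial in $a=x+y$, $b=xy$, and $c=x^2y$, and $Y_2$ is the surface $c^2-abc+b^3=0$. Had we allowed $d=1$, the factors $1+xt_1$ and $1+yt_1$ would commute, and we would obtain $\Sym^2\bA^1$ instead.
\end{example}

\subsection{Recovering the ring of quasisymmetric functions}\label{subsec:qsym}

Theorem~\ref{thm:main} is now proved. We next show that for $d\geq n$ the variety $Y_n$ is independent of all choices and is the one constructed in \cite{PS}. We make no such claim for $d<n$.

For $f$ in a commutative algebra $A$, let $f^{(k)}\in A^{\otimes n}$ denote $f$ placed in the $k$-th factor. Put
\[
M(f_1,\dots,f_s)=\sum_{1\leq k_1<\dots<k_s\leq n}f_1^{(k_1)}\cdots f_s^{(k_s)}.
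\]
For an ideal $I\subset A$, the ring $\QSym_{n,I}(A)$ of \cite{PS} is the subalgebra of $A^{\otimes n}$ generated by these sums with all $f_i\in I$.

We need one identity, of a kind that is standard in the study of multisymmetric functions. Given $h\in A$, let $\epsilon_j=M(h,\dots,h)$, with $j$ entries. This is the $j$-th elementary symmetric polynomial in $h^{(1)},\dots,h^{(n)}$, so $\sum_{j=0}^n(-1)^j\epsilon_j\,(h^{(k)})^{n-j}=0$ for each $k$. Consequently, for any $f\in A$,
\begin{equation}\label{eq:CH}
\sum_{j=0}^n(-1)^j\,\epsilon_j\,M(\dots,fh^{n-j},\dots)=0,
\end{equation}
where all entries but the displayed one are held fixed.

\begin{proposition}\label{prop:functions}
Keep the notation of Subsection~\ref{subsec:proof}, and suppose that $d\geq n$.
\begin{enumerate}
\item If $X=\Spec A$ is affine and $I$ is the ideal of $e$, then $\Phi^*\cO(Y_n)=\QSym_{n,I}(A)$. This ring consists of the regular functions on $X^n$ that are constant on $\sim$-classes.
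\item For any $X$, a function $g$ on a Zariski open set $W\subset Y_n$ is regular if and only if $g\circ\Phi$ is regular on $\Phi^{-1}(W)\subset X^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $B=\Phi^*\cO(Y_n)$, and let $C$ be the ring of regular functions on $X^n$ that are constant on classes. Clearly $B\subset C$. We show that $C\subset\QSym_{n,I}(A)\subset B$.

Since $A=\C\oplus I$, each $g\in A^{\otimes n}$ is uniquely a sum over subsets $S\subset\{1,\dots,n\}$ of tensors $g_S\in I^{\otimes|S|}$, placed in the positions $S$. Setting the coordinates outside $S$ equal to $e$ turns $g$ into a function on $X^{|S|}$ whose component in $I^{\otimes|S|}$ is $g_S$. If $g\in C$, this function depends only on $|S|$, and hence so does $g_S$. Then $g$ is a linear combination of sums $M(f_1,\dots,f_s)$ with $f_i\in I$. This proves the first inclusion.

For the second, set $u_0=1$. The coefficient of $t_{i_1}\cdots t_{i_s}$ in $\ell(p_1)\cdots\ell(p_n)$ is $M(z_{i_1},\dots,z_{i_s})$. By multilinearity, $B$ contains $M(f_1,\dots,f_s)$ whenever each $f_i$ is a polynomial of degree at most $d$ with no constant term. In characteristic zero, $I$ is spanned by the positive powers of linear forms in $u_1,\dots,u_m$. So it suffices to show that $M(h_1^{a_1},\dots,h_s^{a_s})\in B$ for linear forms $h_i$ and integers $a_i\geq1$. We induct on $\sum a_i$. If all $a_i\leq n$, we are done because $n\leq d$. If $a_i>n$, apply \eqref{eq:CH} with $h=h_i$ and $f=h_i^{a_i-n}$. The term $j=0$ is our element. Each other term lies in $B$, since $\epsilon_j\in B$ and the exponent $a_i-j$ is smaller but still positive.

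(2) Suppose that $g\circ\Phi$ is regular; the converse is clear. If $X$ is affine, we may assume that $W=\{b\neq0\}$ for some $b\in B$. Then $b^r\cdot(g\circ\Phi)$ extends to a regular function on $X^n$ for some $r$. Multiplying by $b$ once more gives an extension that vanishes outside $\Phi^{-1}(W)$, and so is constant on classes. By (1) it lies in $B$, so $g\in B[1/b]$.

In general we may replace $X$ by $\bar X$, since $Y_n$ is open in $\bar Y_n$ with preimage $X^n$. Given a point $\Phi(p_1,\dots,p_n)$ of $W$, choose a linear form $h=u_0+\sum_{i\geq1}c_iu_i$ that vanishes at none of the $p_k$, and use $h$ as a coordinate in place of $u_0$. This adds a linear combination of $z_1,\dots,z_N$ to $z_0$, and replaces $z_1,\dots,z_N$ by another basis of their span. So $\ell$ is composed with an automorphism of $F$ given by an affine substitution of the $t_j$, and $\Phi$ is composed with a linear automorphism of $\bP(F_n)$. We may thus assume that $h=u_0$. Our point then lies in the open set $\bar Y_n\cap E=\Phi\bigl((\bar X\cap\{u_0\neq0\})^n\bigr)$, where the affine case applies.
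\end{proof}

\begin{corollary}\label{cor:canonical}
For $d\geq n$, the variety structure on $J_nX$ does not depend on $d$ or on the embedding of $X$. It is functorial for pointed morphisms, makes $J_nX\subset J_{n+1}X$ a closed embedding, and agrees with the structure defined in \cite{PS}.
\end{corollary}

\begin{proof}
The Zariski topology of $Y_n$ is the quotient topology from $X^n$, and Proposition~\ref{prop:functions}(2) describes its regular functions in terms of $X^n$. Hence every morphism out of $X^n$ that is constant on classes factors uniquely through a morphism out of $Y_n$. This gives independence and functoriality. For the closed embedding, take $d\geq n+1$ in Subsection~\ref{subsec:proof}.

Finally, let $U$ range over the affine open neighborhoods of $e$ in $X$. The sets $\Phi(U^n)$ form an open cover of $Y_n$, and $\Phi(U^n)\cap\Phi(U'^n)=\Phi((U\cap U')^n)$. By Proposition~\ref{prop:functions}, $\Phi(U^n)=\Spec\QSym_{n,I}(\cO(U))$, where $I\subset\cO(U)$ is the ideal of $e$. These are the charts and overlaps of the scheme in \cite{PS}.
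\end{proof}

\subsection{Schemes and ideal sheaves}\label{subsec:schemes}

Pechenik and Satriano also extend their construction beyond pointed varieties. For completeness, we show that \eqref{eq:CH} replaces the two localization lemmas on which that extension rests. The construction in this subsection is theirs.

Let $X$ be a scheme over a ring $R$ in which every finite set of points lies in an affine open set, and let $\cI$ be a quasi-coherent ideal sheaf. The quotient map $\pi\colon X^n\to\Sym^nX$ exists and is affine. Its target is covered by the open sets $\Sym^nU=\Spec(A^{\otimes n})^{S_n}$ for affine open $U=\Spec A\subset X$, and $\pi^{-1}(\Sym^nU)=U^n$ \cite[Expos\'e~V, \S1]{SGA1}.

Let $Q(U)\subset A^{\otimes n}$ be generated by $\QSym_{n,\cI(U)}(A)$ and the symmetric tensors. The symmetric tensors are redundant for a pointed variety, but must be included in general, as the case $\cI=0$ shows. We also impose finiteness hypotheses in the last assertion below.

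\begin{proposition}\label{prop:schemes}
The affine schemes $\Spec Q(U)$ glue to a scheme $J_n(X,\cI)$, functorial in $(X,\cI)$, and $\pi$ factors as $X^n\to J_n(X,\cI)\to\Sym^nX$. If $R$ is noetherian and $X$ is of finite type, then both maps are finite, and $J_n(X,\cI)$ is affine, quasi-affine, projective, or quasi-projective whenever $X$ is.
\end{proposition}

\begin{proof}
Let $h\in A$, so that $(A_h)^{\otimes n}=A^{\otimes n}[1/\epsilon_n]$. We claim that $Q(\Spec A_h)=Q(U)[1/\epsilon_n]$. The inclusion $\supset$ is clear, and taking symmetric tensors commutes with inverting $\epsilon_n$. By \eqref{eq:CH} applied in $A_h$, the element $\epsilon_nM(\dots,f,\dots)$ is a combination of the $M(\dots,fh^i,\dots)$ with $i\geq1$, with coefficients $\pm\epsilon_j\in Q(U)$. Repeating this clears the denominator of every entry, which proves the claim.

By prime avoidance, any finite subset of an intersection $U\cap U'$ of affine open sets lies in an open set that is principal in both. So the claim shows that the $Q(U)$ glue to a quasi-coherent subalgebra $\cA\subset\pi_*\cO_{X^n}$, and we let $J_n(X,\cI)$ be its relative spectrum. A morphism that pulls one ideal sheaf back into another takes generators to generators, which gives functoriality.

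Under the finiteness hypotheses, $\pi$ is finite, and $\Sym^nX$ is of finite type and inherits each of the four properties from $X$. These are standard facts about quotients by finite groups \cite[\S4]{Rydh}. So $\cA$ is coherent, both maps are finite, and the four properties pass to $J_n(X,\cI)$.
\end{proof}

\section{Double quasisymmetric functions from integration over cells}\label{sec:cohomology}

All cohomology has integer coefficients. For a sequence $a=(a_1,\dots,a_k)$ of nonnegative integers, write $|a|$ for its sum, $a^+$ for the composition formed by its nonzero entries, and $\bP^a=\bP^{a_1}\times\dots\times\bP^{a_k}$. Here $\bP^0\subset\bP^1\subset\cdots$ is the coordinate flag in $\C\bP^\infty$, and $\bP^0$ is the basepoint.

The space $J\C\bP^\infty$ is a CW complex with one cell $e_\alpha$, of real dimension $2|\alpha|$, for each composition $\alpha$ \cite[\S3.2]{Hatcher}. The quotient map $\sigma_\alpha\colon\bP^\alpha\to\bar e_\alpha$ is equivariant, takes the top cell of $\bP^\alpha$ homeomorphically onto $e_\alpha$, and takes the other cells to cells of lower dimension. The finite subcomplex $K_n=J_n\bP^n$ contains $e_\alpha$ whenever $|\alpha|\leq n$.

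As in \cite[\S3]{PS}, the infinite torus is handled through its finite-dimensional quotients. If $T$ acts on a finite complex $Z$ through $T_r=(\C^*)^r$, then $H_T^*(Z)=\Lambda\otimes_{\Z[y_1,\dots,y_r]}H^*_{T_r}(Z)$, and
\[
H_T^*(J\C\bP^\infty)=\lim_nH_T^*(K_n)
\]
in each degree. For the spaces considered here, these formulas hold in any Borel model with $H_T^*(pt)=\Lambda$: the first by the Leray--Hirsch theorem, and the second because all cells outside $K_n$ have dimension greater than $2n$.

We use two standard facts \cite[Chapters~2--3]{AF}. First, with $x=c_1^T(\cO(1))$ and the sign of $y_j$ chosen so that $x$ restricts to $y_j$ at the $j$-th coordinate point,
\begin{equation}\label{eq:presentation}
H_T^*(\bP^a)=\Lambda[x_1,\dots,x_k]\big/\bigl(b_{a_1+1}(x_1),\dots,b_{a_k+1}(x_k)\bigr).
\end{equation}
(Using $\cO(-1)$, as \cite{PS} does, negates all variables and amounts to reorienting $e_\alpha$ by $(-1)^{|\alpha|}$.) Second, there is a $\Lambda$-linear integration map $\int_{\bP^a}\colon H_T^*(\bP^a)\to\Lambda$, which lowers degrees by $2|a|$ and agrees with ordinary integration in degree $2|a|$.

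The fundamental class of $\bar e_\alpha$ is the pushforward of that of $\bP^\alpha$, so its pairing with an equivariant class $c$ is
\[
\langle c,\bar e_\alpha\rangle=\int_{\bP^\alpha}\sigma_\alpha^*c\in\Lambda.
\]
The \newword{cellular basis} is by definition dual to the cell closures; compare \cite[Proposition~2.1]{Graham}. We write $c_\alpha$ for its elements, which are called $x_\alpha$ in \cite{PS}. It exists by the following lemma.

\begin{lemma}\label{l:basis}
The $\Lambda$-module $H_T^*(J\C\bP^\infty)$ has a unique basis of classes $c_\alpha$, of degree $2|\alpha|$, such that $\langle c_\alpha,\bar e_\beta\rangle=\delta_{\alpha\beta}$.
\end{lemma}

\begin{proof}
Both $H^*(K_n)$ and $H^*(BT_{n+1})$ are free and vanish in odd degrees, so the Serre spectral sequence of the Borel construction degenerates. The basis of $H^*(K_n)$ dual to the cells therefore lifts to homogeneous equivariant classes $\tilde c_\alpha$, which form a $\Lambda$-basis by Leray--Hirsch. The pairing $\langle\tilde c_\alpha,\bar e_\beta\rangle$ has degree $2|\alpha|-2|\beta|$. It thus vanishes when $|\beta|>|\alpha|$, and equals $\delta_{\alpha\beta}$ when $|\beta|=|\alpha|$. The matrix of pairings is unitriangular, and inverting it gives a unique dual basis $c_\alpha$ of $H_T^*(K_n)$.

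By duality, restriction from $K_{n+1}$ to $K_n$ sends $c_\alpha$ to $c_\alpha$ if $e_\alpha\subset K_n$, and to $0$ otherwise. Only finitely many $\alpha$ contribute in each degree, so the limit is $\bigoplus_\alpha\Lambda c_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
By \eqref{eq:presentation}, the products $b_a=b_{a_1}(x_1)\cdots b_{a_n}(x_n)$ with $a\in\{0,\dots,n\}^n$ form a $\Lambda$-basis of $H_T^*((\bP^n)^n)$. We claim that
\begin{equation}\label{eq:dual}
\int_{\bP^{a'}}b_a=\delta_{aa'}.
\end{equation}
If $a_i>a'_i$ for some $i$, then $b_a$ restricts to zero on $\bP^{a'}$ by \eqref{eq:presentation}. Otherwise, either $|a|<|a'|$ and the integral vanishes for degree reasons, or $a=a'$ and it is the ordinary integral of $x_1^{a_1}\cdots x_n^{a_n}$, which is $1$.

Let $q_n\colon(\bP^n)^n\to K_n$ be the quotient map, and let $|\alpha|\leq n$. Dropping the factors $\bP^0$ identifies $\bP^a$ with $\bP^{a^+}$, and the restriction of $q_n$ to $\bP^a$ with $\sigma_{a^+}$. By \eqref{eq:dual}, the coefficient of $b_a$ in $q_n^*c_\alpha$ is therefore $\langle c_\alpha,\bar e_{a^+}\rangle=\delta_{\alpha,a^+}$. Thus
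\begin{equation}\label{eq:pullback}
q_n^*c_\alpha=\sum_{a^+=\alpha}b_a,
\end{equation}
which is $M_\alpha(\bx,\by)$ truncated to $n$ variables by setting $\xi_i=0$ for $i>n$.

For $r\geq1$, the polynomial $b_r(x_i)$ is monic of degree $r$ in $\xi_i$ and has no constant term. Hence $M_\alpha(\bx,\by)$ is the ordinary monomial quasisymmetric function $M_\alpha(\xi)$ plus a $\Lambda$-linear combination of $M_\beta(\xi)$ with $|\beta|<|\alpha|$. So the $M_\alpha(\bx,\by)$ form a basis of $\QSym(\Lambda)$, and by Lemma~\ref{l:basis}, $c_\alpha\mapsto M_\alpha(\bx,\by)$ is an isomorphism of graded $\Lambda$-modules.

Finally, the presentation of $H_T^*((\bP^n)^n)$ has no relations in degrees at most $2n$. In those degrees, \eqref{eq:pullback} says that our isomorphism followed by truncation to $n$ variables is the ring homomorphism $q_n^*$. Letting $n$ grow shows that the isomorphism is multiplicative.
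\end{proof}

\end{document}
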